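# A Sharp Threshold for Representation Collapse in Homogenized Transformers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when deep self-attention with Gaussian random weights collapses its tokens. We work in the homogenized model of Koubbi, Geshkovski and Rigollet, with width $d\to\infty$ and context length $n$ polynomial in $d$. At low temperature, attention exerts a repulsive force of order $(\log n)/d$ that is absent at infinite width. This force can prevail when $n$ is polynomially larger than $d$ and the standard deviation of the logits exceeds $d/\sqrt{2\log n}$, and both conditions are sharp. We compute the critical overlap. Separated inputs above it collapse by depth $O(d/\log d)$. Those below it are driven to near-orthogonality and remain there for a superpolynomial depth.

## 1. Introduction

A deep stack of randomly initialized attention layers tends to map all tokens of a sequence to the same vector [DCL, N+22]. This *representation collapse* erases the input and obstructs training. A natural remedy is to lower the temperature, so that each token attends to a few others and no longer averages over the context. Existing analyses indicate that this slows the collapse. They leave open the following question.

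> *For which widths, context lengths and temperatures does random attention collapse its input, and can attention alone keep tokens apart?*

Koubbi, Geshkovski and Rigollet [KGR] made the question precise by deriving a diffusion limit in depth, the *homogenized transformer*. For inputs forming a regular simplex, they approximated the common overlap by an ODE whose positive solutions increase to $1$ at every temperature. We show that this picture fails at large depth, and we locate where it fails.

**Our contributions.** Theorem 1 identifies a critical overlap, explicit in the width, context length and temperature, that separates collapse from decorrelation. The input need not be a simplex: we prove that at low temperature the simplex attracts every separated input. Theorem 2 gives the effective equation near the threshold, and with it the depth of collapse to leading order. Theorem 3 gives a rate of collapse at higher temperatures for all inputs with positive overlaps.

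The repulsion comes from fluctuations of size $d^{-1/2}$ around the simplex. A key that lies slightly farther from the barycenter has a slightly more variable logit, and is selected more often. The main technical task is to compute this bias with its exact constant, uniformly in the temperature.

**Related work.** The simplex approximation of [KGR, Theorem 2] has an error bound growing like $e^{CT}/\sqrt d$, so it does not reach the depths studied here. Theorem 3 there concerns high temperature. Theorem 4 sends $n\to\infty$ first and assumes density bounds on the solution at all times.

Giorlandino and Goldt [GG], following [CNQG], study simplex inputs at infinite width through the random energy model. They find that attention localizes once the logits exceed $\sqrt{2\log n}$, and the first term of our drift (2.3) is contained in their formulas. Critical temperatures for a single layer with fixed weights are obtained in [CLPR].

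At fixed $n$, $d$ and temperature, [F+] finds an antipodal phase when only the values are random. The papers [A+, S+] add random perceptron blocks and give criteria for synchronization. In the local criterion of [S+], attention is always contracting, at a rate independent of the temperature and of $n$. Collapse can also be avoided by changing the attention mechanism [N+23]. To our knowledge, the repulsive force and the resulting threshold are new.

## 2. Main results

### 2.1. Setup

The tokens are $x_1,\dots,x_n\in\mathbb S^{d-1}$. A head consists of a matrix $\mathbf V$ with i.i.d. $\mathcal N(0,1/d)$ entries and an independent matrix $\mathbf A=\mathbf W\mathbf W'^\top$, where $\mathbf W,\mathbf W'$ have i.i.d. $\mathcal N(0,\sigma_{\mathbf A}^2)$ entries. All matrices are $d\times d$. Set
$$
m(x)=\frac{\sum_k e^{\beta\langle \mathbf Ax,x_k\rangle}x_k}{\sum_k e^{\beta\langle \mathbf Ax,x_k\rangle}}.
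$$
Each layer adds to $x_i$ a small multiple of $\mathbf Vm(x_i)$, averaged over fresh heads, and then normalizes. The limit obtained in [KGR], with their time normalization, is
$$
dx_i=P_i\,dB_i-\frac{d-1}{2d}\,\mathbb E|m(x_i)|^2\,x_i\,dt,\qquad dB_i=\int \mathbf Vm(x_i)\,\mathsf W(d\mathbf V,d\mathbf A,dt).\tag{2.1}
$$
Here $P_i=I-x_ix_i^\top$, and $\mathsf W$ is a cylindrical Wiener process over the law of the head, shared by all tokens. We call $t$ the *depth*. The overlaps are $R_{ij}=\langle x_i,x_j\rangle$, and $r_-,r_+$ are their minimum and maximum over $i\ne j$.

The standard deviation of a logit is $\lambda=\beta\sigma_{\mathbf A}^2\sqrt d$. Put $\theta=\sqrt{2\log n}$ and $\tau=\theta^2/d$. Throughout, $d\to\infty$ with
$$
\frac{\log n}{\log d}\to\kappa\in(0,\infty),\qquad \frac{\lambda\sqrt{2\log n}}{d}\to b\in[0,\infty].\tag{2.2}
$$
The input is *separated* if $\max_{i\ne j}|R_{ij}(0)|\le1-\delta_0$ for some fixed $\delta_0>0$. The tokens *collapse by depth $T$* if $1-r_-(t)\le e^{-t/\sqrt d}$ for all $t\ge T$.

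### 2.2. Formal derivation

This subsection is heuristic and is not used in the proofs. Suppose the tokens are almost uniformly spread, with a small barycenter $\bar x$, and let $u\approx|\bar x|^2$ be their mean overlap.

At low temperature a query selects one key, whose component along the query direction is $\sqrt\tau$. Only the remaining fraction $1-\tau$ of its squared norm feels the bias towards $\bar x$, so the selected key has mean $(1-\tau)\bar x$. The bias of the queries contributes an orthogonal vector of squared norm $\tau u$. Normalization removes $u\,\mathbb E|m|^2\approx(1-\theta/\lambda)u$. Hence
$$
\dot u\approx(1-\tau)^2u+\tau u-(1-\theta/\lambda)u\approx(\theta/\lambda-\tau)u,
$$
which changes sign at $\lambda=d/\theta$. For general $u$, Proposition 3 will give
$$
\dot u\approx\frac\theta\lambda\,u\sqrt{1-u}\;-\;\tau\,u(1-u)^2\;+\;n^{-\frac{1-u}{1+u}}.\tag{2.3}
$$

| Term | Origin | Effect |
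|---|---|---|
| first | softmax averages several keys | attraction |
| second | outlying keys are selected more often | repulsion |
| third | two queries select the same key | attraction |

### 2.3. The threshold

The repulsion dominates both attractive terms when $0<u<\gamma_*$, where
$$
\gamma_*=\min\{1-b^{-2/3},\ \gamma_\kappa\},\qquad\gamma_\kappa=\frac{\kappa-1}{\kappa+1}.
$$

**Theorem 1.** *Assume (2.2), let the input be separated, and fix $\gamma\in(0,1)$. There are constants $c,C>0$ such that the following hold with probability tending to one.*

*(i) If $r_+(0)\le\gamma<\gamma_*$, then $r_+(t)\le\gamma+o(1)$ for all $t\le e^{c\log^2d}$, and*
$$
\max_{i\ne j}|R_{ij}(t)|\le d^{-c}\qquad\text{for all }\ Cd\le t\le e^{c\log^2d}.
$$

*(ii) If $r_-(0)\ge\gamma>\gamma_*$, the tokens collapse by depth $Cd/\log d$.*

*(iii) If $\gamma_*<0$, $\kappa\neq1$ and $\lambda\ge d^a$ for some fixed $a>0$, the tokens collapse by depth $\max\{n,d\}$, with no further condition on the input.*

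The proof is in Sections 6.1 and 6.2.

Consider independent uniform tokens, which model a randomly initialized embedding. Let $\lambda\ge d^a$ and $\kappa,b\ne1$. By Theorem 1, these tokens collapse in polynomial depth unless both $\kappa>1$ and $b>1$. In that case they stay nearly orthogonal for a superpolynomial depth. Part (ii) also shows that no polylogarithmic scaling of the logits prevents the collapse of separated inputs with overlaps bounded below by a positive constant.

### 2.4. Effective dynamics

**Theorem 2.** *Assume (2.2) with $\kappa>1$ and $b>0$, and suppose $\max_{i\neq j}|R_{ij}(0)-\gamma|\to0$ for some $\gamma\in(0,\gamma_\kappa)$. Let $\bar u$ solve*
$$
\bar u'=\frac1b\,\bar u\sqrt{1-\bar u}-\bar u(1-\bar u)^2,\qquad\bar u(0)=\gamma,
$$
*and let $s_*\in(0,\infty]$ be the time at which it reaches $\gamma_\kappa$. For every $S<s_*$,*
$$
\sup_{s\le S}\max_{i\ne j}|R_{ij}(s/\tau)-\bar u(s)|\to0\quad\text{in probability}.
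$$
*For every finite $S>s_*$, the tokens collapse by depth $S/\tau$ with probability tending to one.*

The proof is in Section 6.3. When $s_*<\infty$, collapse thus occurs abruptly at depth $(s_*+o(1))\,d/(2\log n)$.

### 2.5. Moderate temperature

The last result needs no separation. It supplies both the high-temperature case and the final stage of Theorem 1(ii).

**Theorem 3.** *There is an absolute constant $C_1$, and for each $\gamma\in(0,1)$ a constant $c_\gamma>0$, with the following property. Assume (2.2) and $r_-(0)\ge\gamma$, and suppose that*
$$
s:=c_\gamma\max\Big\{\frac{\sqrt{\log(2+\lambda)}}{1+\lambda},\ n^{-C_1\log(1/\gamma)}\Big\}\ge d^{-1/3}.
$$
*Then for large $d$, with probability at least $1-1/d$,*
$$
1-r_-(t)\le2\,(1-r_-(0))\,e^{-st/2}\qquad\text{for all }t\ge0.
$$

The proof, in Section 6.4, uses only Section 3.

**Remark.** Our results concern the forward pass of the attention-only model (2.1). Part (i) makes no claim about $t\to\infty$ at fixed $d$. Its attention rows are nearly one-hot, a regime associated with unstable training [GG]. We do not treat the critical cases, inputs whose overlaps straddle $\gamma_*\geq0$, or inputs with $r_-(0)\le o(1)$ when $\lambda=d^{o(1)}$.

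### 2.6. Notation

We write $\mathsf Lf$ for the drift of a function $f$ of the configuration, $\Gamma(f,g)$ for the rate of covariation, and $\Gamma(f)=\Gamma(f,f)$. The symbol $\operatorname{avg}$ is an average over distinct indices, and $\operatorname{Av}$ an average over all indices. Set
$$
\varepsilon=\log^2d/\sqrt d,\qquad T_{\max}=e^{\log^2d}.
$$
Positive constants $c,C$ may change from line to line and do not depend on $d$. Error terms are uniform over the configurations considered. A probability is *negligible* if it is $O(d^{-K})$ for every $K$. Standard Gaussian inequalities are used as stated in [V].

# Part 1. The effective drift

## 3. Preliminaries

### 3.1. The noise is isotropic

The noise depends on the whole configuration, but its covariance at two points depends only on their overlap. The argument is the Hermite expansion familiar from neural network kernels [DFS].

**Lemma 1.** *For each configuration there are $\alpha_k\ge0$ such that*
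$$
\mathbb E\langle m(x),m(x')\rangle=F(\langle x,x'\rangle),\qquad F(r)=\sum_{k\ge0}\alpha_kr^k,
$$
*for all unit vectors $x,x'$. Moreover $F(1)\le1$ and $\alpha_0\ge|\mathbb Em(x)|^2$.*

*Proof.* Write $\beta\mathbf Ax=\lambda Wq(x)$, where $q(x)=W'^\top x/\sqrt d$ and $W,W'$ have standard Gaussian entries. Given $W$, the vector $m(x)$ is a function of the standard Gaussian vector $W'^\top x$, bounded by $1$. The vectors $W'^\top x$ and $W'^\top x'$ have correlation $\langle x,x'\rangle$. Expand in Hermite polynomials and average over $W$. The last claim is Jensen's inequality. ∎

Thus $B_i$ and $B_j$ have covariation rate $F(R_{ij})I/d$. Itô's formula gives $dR_{ij}=\mathsf LR_{ij}\,dt+dM_{ij}$, where
$$
\mathsf LR_{ij}=\frac{(d-2+R_{ij}^2)F(R_{ij})-(d-1)F(1)R_{ij}}d=F(R_{ij})-F(1)R_{ij}+O(1/d),\tag{3.1}
$$
$$
dM_{ij}=\langle x_j-R_{ij}x_i,dB_i\rangle+\langle x_i-R_{ij}x_j,dB_j\rangle,\tag{3.2}
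$$
$$
\Gamma(R_{ij})=\tfrac2d(1-R_{ij}^2)\big(F(1)-R_{ij}F(R_{ij})\big)\le4/d.\tag{3.3}
$$

### 3.2. Selected keys

Let $G,G'$ be standard Gaussian vectors in $\mathbb R^d$ with correlation $r$. Let $\mathfrak g_k,\mathfrak g'_k$ be independent standard Gumbel variables, and put
$$
J=\arg\max_k\big(\langle G,x_k\rangle+\mathfrak g_k/\lambda_1\big),\qquad J'=\arg\max_k\big(\langle G',x_k\rangle+\mathfrak g_k'/\lambda_2\big).\tag{3.4}
$$
Given $G,G'$, these are independent samples from the corresponding softmax distributions. Conditioning on $q(x)$ and $q(x')$ yields
$$
F(r)=\mathbb E\,R_{JJ'},\tag{3.5}
$$
where the parameters in (3.4) are now random. They are $\lambda_1=\lambda|q(x)|$, $\lambda_2=\lambda|q(x')|$, and the cosine $\hat r$ between $q(x)$ and $q(x')$. In particular $F\ge r_-$.

Outside an event of negligible probability, $\lambda_1,\lambda_2\ge\lambda/2$ and $\hat r=r+O(\varepsilon)$. It therefore suffices to study (3.4) with deterministic parameters, uniformly in $\lambda_1,\lambda_2\ge\lambda/2$.

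Let $v=1-F(1)$ and $w=\mathbb E\max_k\langle G,x_k\rangle$. Let $\operatorname{Cov}(g)$ be the covariance of the tokens under weights proportional to $e^{\langle g,x_k\rangle}$. It is the Jacobian of their mean, and $v=\mathbb E\operatorname{tr}\operatorname{Cov}(\lambda Wq(x))$. By Gaussian integration by parts, and because the weights have entropy at most $\log n$,
$$
\lambda_1\,\mathbb E\operatorname{tr}\operatorname{Cov}(\lambda_1G)=\mathbb E\langle G,x_J\rangle\in[w-\log n/\lambda_1,\ w].
$$
Averaging over $q(x)$ gives
$$
\lambda v\le2w,\qquad v=(1+o(1))\,w/\lambda+O(\log n/\lambda^2).\tag{3.6}
$$

## 4. Low temperature

In Sections 4 and 5 we assume $\lambda\ge d^a$ and fix a small $\delta\in(0,\delta_0/2)$. By (3.6), $v=O(d^{-c})$. Define
$$
u=\operatorname{avg}R_{ij},\qquad\Delta_{ij}=(R_{ij}-u)\mathbf 1_{i\ne j},\qquad z_i=\frac1{n-1}\sum_j\Delta_{ij},
$$
$$
Q=\operatorname{avg}\Delta_{ij}^2,\qquad Z=\operatorname{Av}z_i^2.
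$$
Note that $u\ge-1/(n-1)$. A configuration is *equiangular* if $\max_{i\neq j}|R_{ij}|\le1-\delta$ and $\max|\Delta_{ij}|\le C_0\varepsilon$. It is *equilibrated* if in addition
$$
\Big|Q-\frac{(1-u)^2(1+2u-u^2)}d\Big|+\Big|Z-\frac{u(1-u)^2(2-u)}{2d}\Big|\le d^{-1-c_0}.\tag{4.1}
$$
Let $t_1=\log^2d$. Let $T_\delta$ be the first time at which $\max_{i\ne j}|R_{ij}|=1-\delta$, capped at $T_{\max}$.

**Proposition 1.** *For suitable $C_0,c_0>0$ and every separated input, the following hold with probability tending to one. For $t\le t_1$ and $i\ne j$,*
$$
r_-(0)-o(1)\le R_{ij}(t)\le r_+(0)+o(1).
$$
*The configuration is equilibrated at all times in $[t_1,T_\delta]$.*

**Proposition 2.** *For equiangular configurations and $|r|\le1-\delta$,*
$$
F(r)=u+n^{-\frac{1-r}{1+r}+o(1)}+\frac{\theta^2}{1-u}\Big[(1+o(1))\,rQ-(2+2r+o(1))\,Z\Big]+O(d^{-1-c}).
$$

**Proposition 3.** *For equilibrated configurations,*
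$$
\mathsf Lu=(1+o(1))\frac\theta\lambda u\sqrt{1-u}-(1+o(1))\,\tau u(1-u)^2+n^{-\frac{1-u}{1+u}+o(1)}+O(d^{-1-c}),
$$
*and $\Gamma(u)\le(5u^2+Cd^{-c})/d$.*

# Part 2. Proofs

## 5. The low-temperature estimates

### 5.1. Proof of Proposition 1

We first show that distinct queries rarely select the same key. The use of hypercontractivity follows the theory of disorder chaos [C]. Noise stability of attention is also studied in [HZY].

**Lemma 2.** *Fix $\bar r<1$. If $r_+\le1-\delta$, then $F(r)\le r_++O(d^{-c})$ for $|r|\le\bar r$.*

*Proof.* Sudakov's inequality gives $w\ge c\sqrt{\log n}$. Let $\pi_k(G)=\mathbb P(J=k\mid G)$ and $p_k=\mathbb E\pi_k$, and define $\pi'_k,p'_k$ from $J'$. We have $\pi_k\le e^{-\lambda_1w/3}$ unless $\langle G,x_k\rangle\ge w/3$ or $\max_l\langle G,x_l\rangle\le2w/3$. Gaussian concentration therefore gives $p_k,p_k'=O(d^{-c})$.

By two-function hypercontractivity [O],
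$$
\mathbb P(J=J')\le\sum_k\|\pi_k\|_{1+|r|}\|\pi'_k\|_{1+|r|}\le\sum_k(p_kp'_k)^{1/(1+|r|)}.
$$
This is $O(d^{-c})$ when $|r|$ is bounded away from $1$, because $\sum_k\sqrt{p_kp_k'}\le1$. Conclude with (3.5). ∎

We work on the event of Lemma A.1 for all $M_{ij}$ and their differences.

**Step 1. Global attraction.** Let $t\le T_\delta$. For $|r|\le1-\delta<\bar r<1$, Lemma 1 gives $|F(r)-\alpha_0|\le(|r|/\bar r)(F(\bar r)-\alpha_0)$. Since $\bar r$ is arbitrary, Lemma 2 implies
$$
|F(r)-\alpha_0|\le|r|(r_+-\alpha_0)+o(1),\qquad\max\{r_-,0\}\le\alpha_0\le r_++o(1).
$$
Consequently
$$
F(r_+)-r_+\le-\delta(r_+-\alpha_0)+o(1),\qquad F(r_-)-r_-\ge\delta(\alpha_0-r_-)-o(1).\tag{5.1}
$$
For the second inequality, use $F(r_-)\ge\alpha_0$ if $r_-\ge0$. If $r_-<0$, use $|r_-|(r_+-\alpha_0)\le(1-\delta)(\alpha_0-r_-)$.

Let $\Psi_t$ be the flow of the random, time-dependent ODE $\dot r=F(r)-F(1)r$. By Lemma 1, its right side is Lipschitz on $|r|\le1-\delta/2$, with a constant depending only on $\delta$. For fixed $t_0$, Grönwall's inequality gives $R_{ij}(t)=\Psi_t(R_{ij}(0))+O(\varepsilon)$ on $[0,t_0\wedge T_\delta]$. As $\Psi_t$ is increasing, $r_\pm(t)=\Psi_t(r_\pm(0))+O(\varepsilon)$.

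By (5.1), up to errors $o(1)$, the maximum $r_+$ does not increase, the minimum $r_-$ does not decrease, and $r_+-r_-\le2e^{-\delta t}$. In particular $T_\delta>t_0$. For large $t_0$ we have $(r_+-r_-)(t_0)\le\delta/20$.

**Step 2. Staying near the simplex.** By convexity and Lemma 2, for $|r|\le1-\delta$,
$$
|F'(r)|\le\tfrac2\delta\big(F(1-\delta/2)-F(0)\big)\le\tfrac2\delta(r_+-r_-)+O(d^{-c}).\tag{5.2}
$$
This is at most $1/4$ while $r_+-r_-\le\delta/10$. During that time each difference $y=R_{ij}-R_{kl}$ of off-diagonal overlaps has drift $-\mu(t)y+O(1/d)$, with $\mu(t)\in[1/2,2]$. Lemma A.1 and continuity give
$$
(r_+-r_-)(t)\le e^{-(t-t_0)/2}(r_+-r_-)(t_0)+C\varepsilon\qquad\text{on }[t_0,T_\delta].
$$
Thus the configuration is equiangular on $[t_0+\log d,T_\delta]$.

Also $\mathsf Lu=O(r_+-r_-+d^{-c})$. So $u$ moves by at most $Ce^{-\delta t_0}+o(1)$ between $t_0$ and $t_1$. Since $t_0$ can be arbitrarily large, the first assertion follows, and $T_\delta>t_1$.

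**Step 3. Size of the fluctuations.** At an equiangular configuration, $F(R_{ij})=u+O(d^{-c})$ for $i\ne j$, and $F(1)=1-O(d^{-c})$. Let $M=\operatorname{avg}M_{ij}$. By (5.2),
$$
d\Delta_{ij}=\big(-\Delta_{ij}+O(d^{-1/2-c})\big)dt+d(M_{ij}-M).
$$
Substitution in (3.2) gives
$$
\Gamma(R_{ij},R_{kl})=\frac{\sigma_p(u)+O(d^{-c})}d,\qquad p=|\{i,j\}\cap\{k,l\}|,\tag{5.3}
$$
where
$$
\sigma_0=4u^2(1-u)^2,\qquad\sigma_1=u(1-u)^2(2+3u),\qquad\sigma_2=2(1-u^2)^2.
$$
Itô's formula now yields
$$
\begin{aligned}
dQ&=\Big(-2Q+\frac{\sigma_2-\sigma_0}d+O(d^{-1-c})\Big)dt+2\operatorname{avg}\Delta_{ij}\,dM_{ij},\\
dZ&=\Big(-2Z+\frac{\sigma_1-\sigma_0}d+O(d^{-1-c})\Big)dt+2\operatorname{avg}z_i\,dM_{ij}.
\end{aligned}
$$
The weights $\Delta_{ij}$ and $z_i$ are $O(\varepsilon)$ and have mean zero. The constant $\sigma_0$ therefore cancels from both quadratic variations, whose rates are $O(d^{-2-c})$. Furthermore, $\sigma_p(u)/d$ has drift $O(d^{-1-c})$ and quadratic variation rate $O(d^{-3})$.

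Apply Lemma A.1 to $Q-(\sigma_2-\sigma_0)/(2d)$ and $Z-(\sigma_1-\sigma_0)/(2d)$, with the martingales restricted to equiangular times. This gives (4.1) on $[t_1,T_\delta]$. ∎

### 5.2. Proof of Proposition 2

Consider (3.4) with $|r|\le1-\delta/2$. Then
$$
\mathbb ER_{JJ'}=u+(1-u)\,\mathbb P(J=J')+\mathbb E\Delta_{JJ'}.\tag{5.4}
$$
Outside an event of negligible probability, all Gumbel terms in (3.4) are $o(1)$. Below, $\eta>0$ is small and fixed.

**Step 1. Collisions.** Let $\bar x=\operatorname{Av}x_k$ and $\xi_k=\langle G,x_k-\bar x\rangle/\sqrt{1-u}$, and define $\xi'$ from $G'$. The covariance of $\xi$ equals the identity up to entries $O(d^{-c})$. Normalize the variances and apply Slepian's inequality against a vector with constant correlation $Cd^{-c}$. This shows that $\mathbb P(\max_k\xi_k\le(1-\eta/2)\theta)$ is negligible. Up to a negligible term, therefore,
$$
\mathbb P(J=J')\le\sum_k\mathbb P\big(\xi_k+\xi'_k\ge2(1-\eta)\theta\big)\le n^{1-2(1-\eta)^2/(1+r)+o(1)}.
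$$

Conversely, $\xi_k$ and $\xi_k'$ both lie in $[(1+\eta)\theta,(1+\eta)\theta+1]$ with probability $n^{-2(1+\eta)^2/(1+r)+o(1)}$. Given such values, the other coordinates have means $o(1)$ and variances at most $1+o(1)$. By a union bound, $J=J'=k$ with conditional probability at least $1/2$. Summing over $k$ and letting $\eta\to0$, we obtain
$$
\mathbb P(J=J')=n^{-\frac{1-r}{1+r}+o(1)}.
$$

**Step 2. Interpolation.** Let $\omega_1,\dots,\omega_n$ be independent standard Gaussian vectors in $\mathbb R^2$, and let $e,e'$ be unit vectors with $\langle e,e'\rangle=r$. Define $J_t$ as in (3.4), with $\langle G,x_k\rangle$ replaced by
$$
\sqrt t\,\langle G,x_k\rangle+\sqrt{(1-t)(1-u)}\,\langle\omega_k,e\rangle.
$$
Define $J'_t$ likewise from $G'$ and $e'$. For $h:[n]^2\to\mathbb R$, let $f(t)=\mathbb Eh(J_t,J_t')$. We claim that for every fixed $N$,
$$
\Big|f(1)-\sum_{j\le N}\frac{f^{(j)}(0)}{j!}\Big|\le C_N\|h\|_\infty(\varepsilon\log d)^{N+1}\log d.\tag{5.5}
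$$

The $2n$ Gaussian logits have covariance $K\otimes(tR+(1-t)(1-u)I)$, where $K$ is the $2\times2$ correlation matrix with off-diagonal entry $r$. This covariance is at least $c(1-t)I$, and its derivative in $t$ is $K\otimes(\Delta+u\mathbf 1\mathbf 1^\top)$.

Let $H_t(y)$ be the value of $f(t)$ when the logits are shifted by $y\in\mathbb R^{2n}$. It is unchanged when a constant is added to either block of $y$, so the term $u\mathbf 1\mathbf 1^\top$ does not contribute. The heat equation gives, for $t<1$,
$$
f^{(j)}(t)=\mathcal D^jH_t(0),\qquad\mathcal D=\tfrac12\sum_{p,q}(K\otimes\Delta)_{pq}\,\partial_p\partial_q.\tag{5.6}
$$
Split off from the logits an independent $\mathcal N(0,c(1-t)I)$ component, and condition on everything else. The two indices become independent, and Lemma A.2 applies to each. Hence
$$
|f^{(j)}(t)|\le C_j\|h\|_\infty\Big(\frac{\varepsilon\log d}{1-t}\Big)^j.
$$
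Taylor's formula at $t=1-s$ thus has remainder at most $C_N\|h\|_\infty(\varepsilon\log d)^{N+1}\log(1/s)$. A similar logarithmic cutoff is used in [FK].

At $t=1$, each difference of two logits in the same block has bounded density. Passing to $t=1-s$ changes it by $O(\sqrt s)$ in $L^2$. The order of those two keys therefore changes with probability $O(s^{1/3})$, and $|f(1)-f(1-s)|\le C\|h\|_\infty n^2s^{1/3}$. Taking $s$ to be a large negative power of $d$ proves (5.5).

**Step 3. The first derivative.** In this step and the next, $J=J_0$ and $J'=J_0'$. Put $Y_i=\omega_i-\operatorname{Av}\omega$. Gaussian integration by parts in (5.6) gives
$$
f'(0)=\frac1{2(1-u)}\sum_{i\ne j}\Delta_{ij}\,\mathbb E\big[h(J,J')\langle Y_i,Y_j\rangle\big].\tag{5.7}
$$
We may write $Y$ in place of $\omega$ here because $\operatorname{Av}\omega$ is independent of $(Y,J,J')$ and $\sum\Delta_{ij}=0$.

Take $h=\Delta$. Then $f(0)=0$ by exchangeability. Condition on $J=k$ and $J'=l$ with $k\neq l$, and let $i,j$ be two further distinct indices. Denote by $\mathsf a,\mathsf b,\mathsf b',\mathsf c$ the conditional means of
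$$
\langle Y_k,Y_l\rangle,\quad\langle Y_k,Y_i\rangle,\quad\langle Y_l,Y_i\rangle,\quad\langle Y_i,Y_j\rangle.
$$
They do not depend on the indices. The sums of $\Delta$ over these four classes of unordered pairs are
$$
\Delta_{kl},\quad(n-1)z_k-\Delta_{kl},\quad(n-1)z_l-\Delta_{kl},\quad\Delta_{kl}-(n-1)(z_k+z_l).
$$
Since $\operatorname{avg}\Delta_{kl}z_k=Z$, we get
$$
f'(0)=\frac{\mathbb P(J\ne J')}{1-u}\Big[(\mathsf a-\mathsf b-\mathsf b'+\mathsf c)\,Q+(n-1)(\mathsf b+\mathsf b'-2\mathsf c)\,Z\Big].\tag{5.8}
$$
The identity $\sum_iY_i=0$ implies
$$
(n-2)(\mathsf b+\mathsf b')=-\mathbb E\big[|Y_J+Y_{J'}|^2\mid J\ne J'\big],
$$
$$
(n-2)(n-3)\,\mathsf c=\mathbb E\Big[|Y_J+Y_{J'}|^2-\sum_{i\ne J,J'}|Y_i|^2\Bigm|J\ne J'\Big].
$$

**Step 4. The two selected points are almost independent.** Consider the half-planes $\{\langle\omega,e\rangle>(1-\eta)\theta\}$ and $\{\langle\omega,e'\rangle>(1-\eta)\theta\}$. For small $\eta$, with probability $1-O(d^{-c})$, no $\omega_k$ lies in both, $\omega_J$ lies in the first, and $\omega_{J'}$ lies in the second.

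The total variation distance between $\mathrm{Bin}(n,p)$ and $\mathrm{Poi}(np)$ is at most $p$ [BH]. So the points in the two half-planes, with their Gumbel marks, are within $O(d^{-c})$ of a Poisson process. Its restrictions to disjoint sets are independent. Hence the law of $(\omega_J,\omega_{J'})$ is within $O(d^{-c})$ of the product of its marginals, and $\mathbb P(J=J')=O(d^{-c})$.

Both vectors have $L^4$ norm $O(\theta)$, so their covariance is $O(d^{-c})$ by Cauchy–Schwarz. The component of $\omega_J$ orthogonal to $e$ is standard Gaussian, and $\langle\omega_J,e\rangle/\theta\to1$ in $L^2$. The same holds for $\omega_{J'}$ and $e'$. Centering, and conditioning on $J\ne J'$, change second moments by $O(d^{-c})$. We conclude that
$$
\mathsf a=(1+o(1))\,r\theta^2+O(d^{-c}),\qquad(n-1)(\mathsf b+\mathsf b')=-(2+2r+o(1))\,\theta^2,\qquad\mathsf c=O(1/n).
$$

Insert these values in (5.8), and use (5.5) with $N=1$, whose error is $O(\varepsilon^3\log^3d)$. With (5.4) and Step 1, this proves the expansion for (3.4). It passes to $F$ by (3.5), since replacing $\hat r$ by $r$ in the bracket costs $O(\theta^2\varepsilon^3)$. ∎

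### 5.3. Proof of Proposition 3

For $k\ne l$ we have $|x_k-x_l|^2=2(1-u)+O(\varepsilon)$. The Sudakov–Fernique inequality gives $w=(1+o(1))\theta\sqrt{1-u}$, so by (3.6),
$$
v=(1+o(1))\,\theta\sqrt{1-u}/\lambda.\tag{5.9}
$$
The exact formula (3.1) yields
$$
\mathsf Lu=\operatorname{avg}F(R_{ij})-u+uv+O(|u|/d+d^{-1-c}),
$$
and $1/d=o(\tau)$. Apply Proposition 2 with $r=R_{ij}=u+O(\varepsilon)$. By (4.1),
$$
uQ-2(1+u)Z=-u(1-u)^3/d+O(d^{-1-c}),
$$
and both $uQ$ and $Z$ are $O(|u|/d+d^{-1-c})$. This gives the drift. The bound on $\Gamma(u)$ follows from (5.3). ∎

## 6. Collapse and decorrelation

### 6.1. Proof of Theorem 1(i) and (ii)

If $\lambda\le d^{1/4}$, part (i) is vacuous and part (ii) follows from Theorem 3. After splitting into subsequences, we may therefore assume $\lambda\ge d^a$. We work on the event of Proposition 1.

Choose $\delta$ so small that $n^{-C_1\log(1/(1-2\delta))}\ge d^{-1/4}$ and $1-2\delta>\gamma_\kappa$. If $T_\delta<T_{\max}$, then $r_-(T_\delta)\ge1-2\delta$. Theorem 3 and the strong Markov property then give, with probability tending to one,
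$$
1-r_-(t)\le\exp\big(-d^{-1/3}(t-T_\delta)/2\big)\qquad\text{for all }t\ge T_\delta.
$$
Hence, for each fixed $\eta>0$,
$$
T_\delta\le T<T_{\max}\quad\text{implies collapse by depth }(1+\eta)T.\tag{6.1}
$$
Fix also $c_1>0$ so small that, for $u\ge d^{-c_1}$, the additive error in Proposition 3 is $o(\tau u)$ and $\Gamma(u)\le6u^2/d$.

**Part (i).** Fix $\gamma'\in(\gamma,\gamma_*)$. Then $(1-\gamma')^{3/2}>1/b$ and $\kappa(1-\gamma')/(1+\gamma')>1$. By Proposition 3 there is $c_2>0$ such that
$$
\mathsf L\log u\le-c_2\tau,\qquad\Gamma(\log u)\le6/d,\qquad\text{for }d^{-c_1}\le u\le\gamma'.
$$
Let $\widetilde M$ be the integral of $dM/u$ over the times at which the configuration is equilibrated and $u$ lies in this range. The exponential martingale inequality gives, for all $s,h>0$,
$$
\mathbb P\Big(\exists t\ge s:\ \widetilde M(t)-\widetilde M(s)\ge h+\tfrac12c_2\tau(t-s)\Big)\le e^{-c_2\theta^2h/6}.\tag{6.2}
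$$

First take $s=t_1$ and $h=1/\theta$. With probability tending to one, until $u$ first drops to $d^{-c_1}$,
$$
\log u(t)\le\log u(t_1)+1/\theta-c_2\tau(t-t_1)/2.
$$
So $u\le\gamma+o(1)$ during this period, which ends by time $O(\log d/\tau)=O(d)$.

Next take $h=\frac14c_1\log d$, and apply a union bound over the integers $s\le e^{c\log^2d}$. As $\theta^2h\asymp\log^2d$, the failure probability tends to zero for small $c$. Non-integer $s$ are covered by Lemma A.1. A passage of $u$ from $d^{-c_1}$ to $d^{-c_1/2}$ would increase $\log u$ by $2h$ inside the range above, so no such passage occurs. Thus $T_\delta$ is not reached before $e^{c\log^2d}$. Since $u\ge-1/(n-1)$ and $|\Delta_{ij}|\le C_0\varepsilon$, part (i) follows.

**Part (ii).** Fix $\gamma'\in(\max\{\gamma_*,0\},\gamma)$. Either $\gamma'>1-b^{-2/3}$ or $\gamma'>\gamma_\kappa$. In both cases Proposition 3 gives $\mathsf Lu\ge c\tau$ for $u\in[\gamma',1-\delta]$.

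Over a depth $C/\tau$, the martingale $M$ has quadratic variation $O(\theta^{-2})$, so it tends to zero uniformly in probability. As $u(t_1)\ge\gamma-o(1)$, the process $u$ stays above $\gamma'$ and $T_\delta\le C/\tau$. Apply (6.1). ∎

### 6.2. Proof of Theorem 1(iii)

If $\kappa<1$, Proposition 3 gives $\mathsf Lu\ge d^{-1+c}$ for all $u$. Then $T_\delta=o(d)$ and (6.1) applies.

Suppose now that $\kappa>1$ and $b<1$. Then $\mathsf L\log u\ge c\tau$ for $u\ge d^{-c_1}$. By the argument of (6.2) with the signs reversed, once $u$ reaches $d^{-c_1/2}$, the time $T_\delta$ occurs within a further depth $O(d)=o(n)$.

It remains to leave the set $\mathcal K$ of equilibrated configurations with $u\le d^{-c_1/2}$. Near $u=0$, the additive error of Proposition 3 is too large for this. We will construct a smooth function $V$ with
$$
|V|=o(1),\qquad\mathsf LV\ge\frac1{4n}\qquad\text{on }\mathcal K.\tag{6.3}
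$$
By Dynkin's formula, the exit time from $\mathcal K$ then has mean $o(n)$. By Proposition 1, the exit is through $u=d^{-c_1/2}$, which completes the proof.

Set
$$
U=|\bar x|^2=u+\frac{1-u}n,\qquad y_i=x_i-\bar x,\qquad\zeta_i=\langle\bar x,y_i\rangle=(1-\tfrac1n)z_i,
$$
$$
\widetilde Z=\operatorname{Av}\zeta_i^2,\qquad\Sigma=\operatorname{Av}y_iy_i^\top,\qquad A_m=\operatorname{Av}R_{ij}^m=|\operatorname{Av}x_i^{\otimes m}|^2.
$$
For $i\ne j$,
$$
\Delta_{ij}=\langle y_i,y_j\rangle+\zeta_i+\zeta_j+(1-u)/n,\tag{6.4}
$$
and each term is $O(\varepsilon)$. It follows that $\|\Sigma\|_F^2=Q-2Z+O(1/n)$. By (4.1), the traceless part $\Sigma^\circ$ of $\Sigma$ satisfies $\|\Sigma^\circ\|_F^2=O(d^{-1-c})$.

Fix a small $\iota>0$ such that $\|\Sigma^\circ\|_F^2$, $\varepsilon^3$ and $1/n$ are all $O(d^{-1-\iota})$. Put $\varepsilon_1=d^{-1/2+\iota/10}$. Fix $N$ with $(2\varepsilon_1)^N=o(1/n)$, and let $\mathcal A$ be the sum of the $A_m$ over odd $m\in[3,N+1]$.

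**Step 1. The mean of the selected key.** We claim that
$$
\alpha_0\ge U-(2+o(1))\theta^2\widetilde Z-o(\tau U+1/n)-d^{-\iota/2}\mathcal A\,\mathbf 1_{U\le\varepsilon_1}.\tag{6.5}
$$
Lemma 1 gives $\alpha_0\ge U+2\mathbb E\zeta_J$. Apply (5.5) with $h(k,l)=\zeta_k$ and $r=0$, so that $f(0)=0$. At $t=0$ and given $J=k$, the mean of $\langle Y_k,Y_i\rangle$ is $-(1+o(1))\theta^2/n$. The mean of $\langle Y_i,Y_j\rangle$ is $O(1/n)$ for distinct $i,j\ne k$. Thus (5.7) gives $f'(0)=-(1+o(1))\theta^2\widetilde Z$. If $U>\varepsilon_1$, the first-order remainder $O(\varepsilon^3\log^3d)$ is $o(\tau U)$, and (6.5) follows.

If $U\le\varepsilon_1$, expand to order $N$, with remainder $o(1/n)$. By (5.6), $f^{(j)}(0)$ is a sum of monomials $\zeta_k\Delta_{i_1l_1}\cdots\Delta_{i_jl_j}$. By Lemma A.2, the coefficients have absolute sum $O(\log^jd)$. By exchangeability, they depend only on which indices coincide. Up to logarithmic factors, it therefore suffices to bound the average of each type of monomial over distinct indices, for $2\le j\le N$.

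Substitute (6.4). Terms containing $(1-u)/n$ are $O(\varepsilon/n)$. Terms with at least two factors $\zeta$ are $O(\varepsilon\widetilde Z)$, by Cauchy–Schwarz. There remains
$$
\langle\bar x,y_k\rangle\langle y_{i_1},y_{l_1}\rangle\cdots\langle y_{i_j},y_{l_j}\rangle.
$$
This has $2j+1$ factors $y$, so some index occurs an odd number $m\le j+1$ of times. Letting that index range over all of $[n]$ changes the average by $O(\varepsilon/n)$. The average then equals $\langle\mathsf T_m,\mathsf S\rangle$, where $\mathsf T_m=\operatorname{Av}y_i^{\otimes m}$ and the tensor $\mathsf S$ is an average over the remaining indices. There are three cases.

- If some index occurs once, we choose it, and $\mathsf T_1=0$.
- If $j\ge3$, write $|\mathsf S|^2$ as an average over two copies of the remaining indices. The two occurrences of $\bar x$ contribute $O(U)$. Unless the copies share an index, there are at least $j$ further factors $O(\varepsilon)$. Hence $|\mathsf S|^2\le CU(\varepsilon^3+1/n)\le CUd^{-1-\iota}$.
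- Otherwise the monomial is $\zeta_k\langle y_k,y_l\rangle^2$. Since $|y_k|^2=1-U-2\zeta_k$, its average is $\langle\mathsf T_3,\bar x\otimes\Sigma^\circ\rangle+O(\widetilde Z/d+\varepsilon/n)$. Again $|\bar x\otimes\Sigma^\circ|^2\le CUd^{-1-\iota}$.

Finally, expand $y_i=x_i-\bar x$ in $\mathsf T_m$, and use $A_1=U\le\varepsilon_1$ and $A_p\le C\varepsilon_1^2$ for $p\ge2$. This gives $|\mathsf T_m|\le\sqrt{A_m}+C\varepsilon_1\sqrt U$ for $m\geq3$. The tensor terms are thus at most
$$
(\log d)^C\,d^{-(1+\iota)/2}\big(\sqrt{U\mathcal A}+\varepsilon_1U\big)\le o(\tau U)+o(d^{-\iota/2})\mathcal A.
$$
This proves (6.5).

**Step 2. The drift of $U$.** Rewrite (3.1), which also holds for $i=j$, as
$$
\mathsf LR_{ij}=(1-\tfrac2d)\alpha_0+L_{ij}-(1-\tfrac1d)F(1)R_{ij},
$$
$$
L_{ij}=(1-\tfrac2d)\big(F(R_{ij})-\alpha_0\big)+\tfrac1dR_{ij}^2F(R_{ij}).
$$
Both matrices in the definition of $L$ are positive semidefinite, by Schur's product theorem. By (5.2), $\|L\|_{\rm op}=O(nd^{-c})$. With $\ell=\operatorname{Av}L_{ij}$, we claim that
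$$
\mathsf LU\ge(1-\tfrac2d)\alpha_0+\ell-(1-v)U,\qquad\ell\ge(1-o(1))\tau U+\frac1{2n}.\tag{6.6}
$$
The first inequality is immediate. For the second, note that $\ell\ge(1-2/d)\sum_{k\ge1}\alpha_kA_k$, and that every $A_k$ is nonnegative.

Since $\kappa>1$, Proposition 2 gives $F(r)-F(0)=(r+o(1))\tau$ for each fixed $r\in(0,r_0]$, if $r_0$ is small. Because $\sum_{k\ge2}\alpha_kr^k\le(r/r_0)^2(F(r_0)-F(0))$, this forces $\alpha_1=(1+o(1))\tau$. Moreover each fixed $\alpha_k$ tends to zero, while $\sum_k\alpha_k\to1$. For all $k$ above some constant, the diagonal terms give $A_k\ge0.9/n$. This proves (6.6).

**Step 3. The drift of $\widetilde Z$.** Itô's formula gives
$$
\mathsf L\widetilde Z=2\operatorname{Av}\zeta_iL_{ij}-(2-o(1))\widetilde Z+\operatorname{Av}\Gamma(\zeta_i).
$$
Cauchy–Schwarz for the form $L$ bounds the first term by $O(d^{-c})(\widetilde Z+\ell)$. The martingale part of $\zeta_i$ is the sum of
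$$
\langle\bar x,P_i\,dB_i-\operatorname{Av}_jP_j\,dB_j\rangle,\qquad\langle y_i,\operatorname{Av}_jdB_j\rangle,\qquad-\operatorname{Av}_j\langle y_i,x_j\rangle\langle x_j,dB_j\rangle.
$$
We average their covariation rates over $i$.

- The first two terms have rates at most $U/d$ and $(\alpha_0+2\ell)/d$.
- Their cross term is $d^{-1}\operatorname{Av}F(R_{ij})\langle P_i\bar x,y_i\rangle=o(U/d)$, because $\langle P_i\bar x,y_i\rangle=-|P_i\bar x|^2$.
- The third term has rate $d^{-1}\operatorname{Av}F(R_{jk})R_{jk}\,x_j^\top\Sigma x_k$. By Schur's theorem this is at most $\|\Sigma\|_{\rm op}\ell=O(\ell/\sqrt d)$.

Therefore
$$
\mathsf L\widetilde Z\le-(2-o(1))\widetilde Z+(1+o(1))\frac{U+\alpha_0}d+O(d^{-c})\,\ell.\tag{6.7}
$$

**Step 4. The drift of $\mathcal A$.** Put $I_j=\operatorname{Av}R_{il}^jF(R_{il})=\sum_k\alpha_kA_{j+k}\ge0$. By (3.1) and (3.3), for odd $m\geq3$,
$$
\mathsf LA_m\le-(m-o(1))A_m+C(I_{m-1}+I_{m+1}+A_{m-2}/d).
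$$
Suppose $U\le\varepsilon_1$, and let $j\ge2$ be even. For even $k$ we have $A_{j+k}\le4\varepsilon_1^2A_k+1/n$. The odd $k$ with $j+k\le N+1$ contribute $o(\mathcal A)$ to $I_j$, and the other odd $k$ contribute at most $2/n$. Hence
$$
\mathsf L\mathcal A\le-2\mathcal A+C\varepsilon_1^2(\alpha_0+\ell+U)+C/n\qquad(U\le\varepsilon_1).\tag{6.8}
$$
If $U>\varepsilon_1$, then off the diagonal $R_{ij}^{m-1}=u^{m-1}+O(U\varepsilon)$ and $\mathsf LR_{ij}=\mathsf Lu+O(\varepsilon)$. Itô's formula and Proposition 3 give
$$
\mathsf L\mathcal A=O(U^2|\mathsf Lu|+U\varepsilon^2)=O\big(U(v+\varepsilon^2)\big)\qquad(U>\varepsilon_1).\tag{6.9}
$$

**Step 5. Combining the bounds.** Since $b<1$, (5.9) gives $v\ge(1+3\eta)\tau$ on $\mathcal K$ for some fixed $\eta>0$. Set
$$
V=U-(1+\eta)\theta^2\widetilde Z-d^{-\iota/3}\mathcal A.
$$
Note that $d^{-\iota/3}\varepsilon_1^2=o(\tau)$. By (6.6)–(6.9),
$$
\begin{aligned}
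\mathsf LV\ge{}&\big(1-(1+\eta+o(1))\tau\big)\alpha_0+(1-o(1))\ell+(2+\eta)\theta^2\widetilde Z\\
&-\big(1-(1-o(1))v+(1+\eta)\tau\big)U+d^{-\iota/3}\mathcal A\,\mathbf 1_{U\le\varepsilon_1}-o(1/n).
\end{aligned}
$$
Inserting the lower bounds on $\alpha_0$ and $\ell$, we find
$$
\mathsf LV\ge\big((1-o(1))v-(1+2\eta)\tau\big)U+\frac1{4n}\ge\frac1{4n}.
$$
This is (6.3). ∎

### 6.3. Proof of Theorem 2

Proposition 1 gives $u(t_1)=\gamma+o(1)$. While $u$ stays a fixed distance below $\gamma_\kappa$, Proposition 3 gives
$$
\tau^{-1}\mathsf Lu=b^{-1}u\sqrt{1-u}-u(1-u)^2+o(1).
$$
The martingale $M$ tends to zero uniformly in probability over depths $O(1/\tau)$. Grönwall's inequality and the bound $|\Delta_{ij}|\le C_0\varepsilon$ prove the first claim.

If $s_*<\infty$, then $\gamma>1-b^{-2/3}$, so $\mathsf Lu\ge c\tau$ for $u\ge\gamma$. Fix a small $\eta>0$. By the first claim, $u$ reaches $\gamma_\kappa-\eta$ before depth $s_*/\tau$. It then reaches $\gamma_\kappa+2\eta$ within a further depth $O(\eta/\tau)$. Above $\gamma_\kappa+\eta$ we have $\mathsf Lu/\tau\to\infty$. Thus $T_\delta\le(s_*+O(\eta))/\tau$ with probability tending to one, and (6.1) concludes. ∎

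### 6.4. Proof of Theorem 3

Write $\rho=r_-$ and $D=1-\rho$, and consider configurations with $\gamma^2\le\rho<1$. The convex hull of the tokens has diameter $\sqrt{2D}$.

**Step 1. The coefficients $\alpha_k$ have a light tail.** We use the Gaussian rotation argument of Maurey and Pisier, in the manner of [L]. Move $x$ at unit speed along a great circle. Then
$$
\dot m=\lambda\operatorname{Cov}(\lambda Wq(x))\,Wq(\dot x),
$$
and $q(\dot x)\sim\mathcal N(0,I/d)$ is independent of $(W,q(x))$. The event $\|W\|_{\rm op}\le3\sqrt d$ has probability at least $1-e^{-d/2}$. The expectation of $|\dot m|$ on this event is at most $3\lambda v$. For points $x,x'$ at angle $\phi$, it follows that
$$
\sum_k\alpha_k(1-\cos^k\phi)=\tfrac12\mathbb E|m(x)-m(x')|^2\le3\sqrt D\,\lambda v\phi+De^{-d/2}.
$$
Take $K=400(1+\lambda^2v^2/D)$ and $\phi=2/\sqrt K$. Then $\cos^k\phi\le e^{-2}$ for $k>K$, and so $\sum_{k>K}\alpha_k\le D/2$.

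**Step 2. The smallest overlap increases.** We have $\alpha_0\ge\rho$, and
$$
D=(\alpha_0-\rho)+v+\sum_{k\ge1}\alpha_k,\qquad F(\rho)-\rho F(1)=(\alpha_0-\rho)+\rho v+\sum_{k\ge1}\alpha_k\rho^k.
$$
By Step 1,
$$
F(\rho)-\rho F(1)\ge D\max\{\rho v/D,\ \rho^K/2\}.
$$
By (3.6), $\lambda v\le2w\le4\sqrt{D\log n}$. So $K\le C\log n$, and $\rho^K\ge n^{-C_1\log(1/\gamma)}$.

For the other bound, fix a small $c'=c'(\gamma)$. If $\lambda v/D\ge c'\sqrt{\log(2+\lambda)}$, use the first term of the maximum. Otherwise $K\le400+400c'^2\log(2+\lambda)$, and $\rho^K\ge\gamma^{800}(2+\lambda)^{-1/2}$. For a suitable $c_\gamma$ we conclude that
$$
F(\rho)-\rho F(1)\ge sD.\tag{6.10}
$$

**Step 3. A supermartingale.** Let $y_{ij}=1-R_{ij}\in[0,D]$. Since $F$ is increasing on $[0,1]$, equations (3.1), (3.3) and (6.10) give
$$
\mathsf Ly_{ij}\le(1-s+3/d)D-y_{ij},\qquad\Gamma(y_{ij})\le8y_{ij}D/d.
$$
Let $p=\lceil\sqrt d\,\rceil$ and $\mathcal E=\sum_{i,j}y_{ij}^p$. The same functional, with small $p$, is used locally in [S+]. We have $D\le\mathcal E^{1/p}$, and Hölder's inequality gives $\sum y_{ij}^{p-1}\le n^{2/p}\mathcal E^{1-1/p}$. Therefore
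$$
\mathsf L\mathcal E\le p\big[(1-s+4p/d)\,n^{2/p}-1\big]\mathcal E\le-\tfrac12ps\,\mathcal E,
$$
because $s\ge d^{-1/3}$.

So $e^{pst/2}\mathcal E(t)$ is a supermartingale until $\rho$ reaches $\gamma^2$. With probability at least $1-1/d$, it never exceeds $d\,\mathcal E(0)$ before that time. On this event,
$$
D(t)\le(dn^2)^{1/p}D(0)e^{-st/2}=(1+o(1))\,D(0)\,e^{-st/2}.
$$
In particular $\rho$ never reaches $\gamma^2$. ∎

## Appendix A. Toolkit

**Lemma A.1.** *Let $M$ be a continuous martingale with quadratic variation rate at most $\sigma^2$. Outside an event of negligible probability,*
$$
|M(t)-M(s)|\le\sigma\log^2d\qquad\text{whenever }0\le s\le t\le\min\{s+1,T_{\max}\}.
$$
*Suppose this bound holds, and $dy=(-\mu y+h)\,dt+dM$ on a possibly random interval $[s_0,s_1]\subset[0,T_{\max}]$, with $\frac12\le\mu\le2$ and $|h|\le h_0$. Then on that interval*
$$
|y(t)|\le e^{-(t-s_0)/2}|y(s_0)|+C(h_0+\sigma\log^2d).
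$$

*Proof.* Apply the exponential martingale inequality on each interval $[k,k+2]$. The total failure probability is at most $CT_{\max}e^{-c\log^4d}$. The second claim follows pathwise from variation of constants, integrating by parts on intervals of length one. ∎

The next lemma is a version, for the location of the maximum, of the derivative bounds for Gaussian measures of rectangles in [AHT].

**Lemma A.2.** *Let $g\sim\mathcal N(0,I_n)$ and $p_k(y)=\mathbb P(\arg\max_l(y_l+g_l)=k)$. For every $m\ge1$, $n\geq2$ and $y\in\mathbb R^n$,*
$$
\sum_k\sum_{i_1,\dots,i_m}|\partial_{i_1}\cdots\partial_{i_m}p_k(y)|\le C_m(\log n)^{m/2}.
$$

*Proof.* Let $J$ and $S$ be the location and value of the maximum, and put $t_l=S-y_l$. For a multi-index $\nu$,
$$
\partial^\nu p_k(y)=\mathbb E\Big[\mathbf 1_{J=k}\prod_l\mathrm{He}_{\nu_l}(g_l)\Big],
$$
where $\mathrm{He}_j$ are the Hermite polynomials. Given $(J,S)$, we have $g_J=t_J$, and the other $g_l$ are independent standard Gaussians conditioned on $g_l\le t_l$.

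Let $\varphi,\Phi$ be the Gaussian density and distribution function, and put $\chi_{l,j}=|\mathbb E[\mathrm{He}_j(g_l)\mid J,S]|$. For $l\ne J$ and $j\ge1$,
$$
\chi_{l,j}=|\mathrm{He}_{j-1}(t_l)|\,\frac{\varphi(t_l)}{\Phi(t_l)}\le C_j(1+|t_l|)^j\,\big(-\log\Phi(t_l)\big),
$$
by the Mills ratio bounds.

Set $\Xi=1+\|g\|_\infty+2\sqrt{\log n}$ and $\Lambda=-\sum_l\log\Phi(t_l)$. Always $t_l\ge-\Xi$, and each index with $t_l>\Xi$ has $\chi_{l,j}\le C_j/n$. Hence $\sum_l\chi_{l,j}\le C_j\Xi^j(1+\Lambda)$. Grouping the tuples $(i_1,\dots,i_m)$ by their multiplicities bounds the sum in the statement by $C_m\mathbb E[\Xi^m(1+\Lambda)^m]$.

Finally, $e^{-\Lambda}$ is the distribution function of $S$ evaluated at $S$. So $\Lambda$ is a standard exponential variable, and Cauchy–Schwarz concludes. ∎
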